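\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand{\Emb}{\mathcal{E}_{p'}}
\newcommand{\EmbLF}{\mathcal{E}^{\mathrm{LF}}_{p'}}
\newcommand{\EmbS}{\mathcal{E}^{\mathrm{sep}}_{p'}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
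\newcommand{\rO}{\mathrm{O}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfT}{\mathbf{T}}

\begin{document}

\title{Wreath quotients and the index of a Sylow subgroup\\ in a profinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a finitely generated pro-$p$ group $S$, and consider the profinite groups $G$ with Sylow subgroup $S$ whose $p'$-core and layer are trivial. For odd $p$, we show that $|G:S|$ is bounded unless $S$ maps onto transitive wreath products $C_p \wr_X T$ with $X$ arbitrarily large. No weaker hypothesis that passes to quotients will do. The bound also holds for $p=2$, with a possible exception that requires infinitely many Fermat primes. For all $p$, we remove the hypothesis on the derived series from Reid's boundedness theorem, and we answer his question about weakly regular pro-$p$ groups.
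\end{abstract}

\section{Introduction}

A $p$-Sylow subgroup of a profinite group $G$ carries no information about the largest normal pro-$p'$ subgroup $\rO_{p'}(G)$, but it can say a great deal about $G/\rO_{p'}(G)$. Following Reid \cite{Rei}, write $\Emb(S)$ for the class of profinite groups $G$ with $p$-Sylow subgroup $S$ and $\rO_{p'}(G)=1$. When $S$ is finitely generated, Tate's theorem \cite{Tat} implies that $|G:S|$ is finite for each such $G$. Call a subclass of $\Emb(S)$ \emph{bounded} if these indices have a common bound.

The whole class can be unbounded even when $S$ is finite, because infinitely many simple groups can share a Sylow subgroup. This leads one to the subclass $\EmbLF(S)$ of \emph{layer-free} groups, those with no components (quasisimple subnormal subgroups). It contains the class $\EmbS(S)$ of $p$-separable groups in $\Emb(S)$.

\begin{que}
Which finitely generated pro-$p$ groups $S$ have $\EmbLF(S)$ bounded?
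\end{que}

Reid constructs a $2$-generator metabelian group $S$ for which even $\EmbS(S)$ is unbounded. His main positive result, of which we know no later improvement, is the following.

\begin{thm}[Reid, \cite{Rei} Theorem 1.6]\label{reid}
Let $S$ be an infinite finitely generated pro-$p$ group, all but finitely many of whose open normal subgroups lie in $\Phi(S)$. Then $\Emb(S)=\EmbLF(S)$, and $\EmbS(S)$ is bounded. If every term of the derived series of $S$ is open, then $\Emb(S)$ is bounded.
\end{thm}

He also studies \emph{weakly regular} groups, those with no quotient $C_p \wr C_p$, and leaves open whether $\EmbLF(S)$ can be unbounded for such a group. (We use the numbering of the arXiv version of \cite{Rei}. That version converts bounds on the index into statements about the number of isomorphism types, by means of its Corollary 1.3. The journal version is phrased in terms of the index. We follow the latter formulation and do not use that corollary.)

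Both situations are governed by one invariant.

\begin{defn}
For a transitive $p$-group $T$ of permutations of a finite set $X$, put $C_p \wr_X T = \bF_p[X] \rtimes T$. The \emph{wreath degree} $w(S)$ of a non-trivial pro-$p$ group $S$ is the supremum of $|X|$ over all quotients of $S$ of this form. Put $w(1)=1$.
\end{defn}

\begin{thm}\label{main}
Let $S$ be a finitely generated pro-$p$ group with $w(S)<\infty$.
\begin{enumerate}[(i)]
\item $\EmbS(S)$ is bounded.
\item If $p$ is odd, then $\EmbLF(S)$ is bounded.
\item If $p=2$, then $\EmbLF(S)$ is bounded unless all three of the following hold: $w(S)>1$, the abelianisation of $S$ is infinite, and there are infinitely many Fermat primes.
\end{enumerate}
\end{thm}

We do not know whether the exception in (iii) is needed. It has no effect on the next two results, which hold unconditionally for every prime. The first shows that the assumption on the derived series in Theorem~\ref{reid} can be dropped, and the second settles the weakly regular case.

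\begin{thm}\label{frat}
Let $S$ be an infinite finitely generated pro-$p$ group, all but finitely many of whose open normal subgroups lie in $\Phi(S)$. Then $\Emb(S)$ is bounded.
\end{thm}

\begin{thm}\label{wreg}
Let $S$ be a finitely generated weakly regular pro-$p$ group. Then $\EmbLF(S)$ is bounded.
\end{thm}

Theorem~\ref{frat} covers every infinite $2$-generator pro-$p$ group with finite abelianisation. An example is the free pro-$p$ product of two copies of $C_p$, where $S/S''$ is infinite. For odd $p$, we also have a converse to Theorem~\ref{main}.

\begin{thm}\label{sharp}
Let $p$ be odd and let $S$ be a finitely generated pro-$p$ group. The following are equivalent:
\begin{enumerate}[(i)]
\item $w(S)$ is finite;
\item $\EmbLF(S/N)$ is bounded for every closed normal subgroup $N$ of $S$;
\item $\EmbS(S/N)$ is bounded for every closed normal subgroup $N$ of $S$.
\end{enumerate}
\end{thm}

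The link between wreath quotients and transfer is due to Yoshida \cite{Yos}; see \cite{GRS} for profinite groups. In Section~\ref{sec:tr} we use a form of it for subgroups of large index. Section~\ref{sec:sep} proves Theorem~\ref{main}(i). The other two parts depend on the classification of finite simple groups, and occupy Sections~\ref{sec:psl} and~\ref{sec:lie}. The remaining theorems are deduced in Section~\ref{sec:app}.

\section{Preliminaries}

Subgroups are closed and homomorphisms are continuous. Throughout, $S$ is a finitely generated pro-$p$ group. We write $d(G)$ for the least number of generators of $G$, and $|n|_p$ for the $p$-part of an integer $n$. Standard facts on coprime action (\cite{Gor}, Chapters 5 and 6) are used freely.

\begin{lem}\label{known}
\begin{enumerate}[(i)]
\item Each $G \in \Emb(S)$ is virtually pro-$p$. If all finite normal subgroups of $S$ lie in $\Phi(S)$, then $\Emb(S)=\EmbLF(S)$.
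\item If $G \in \EmbLF(S)$ and $P=\rO_p(G)$, then $G/P$ is faithful on $P/\Phi(P)$, and every subgroup between $S$ and $G$ belongs to $\EmbLF(S)$.
\item (Tate) Let $T$ be a $p$-Sylow subgroup and $N$ a normal subgroup of a finite group. If $N \cap T \le \Phi(T)$, then $N$ has a normal $p$-complement.
\item Among the finite simple groups whose $p$-Sylow subgroups are generated by $d$ elements, the alternating degree and the Lie rank are bounded in terms of $p$ and $d$.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite{Rei}, Lemmas 1.1 and 7.3 and Corollaries 2.5, 3.3 and 3.4.
\end{proof}

The group $S$ has finitely many subgroups of each finite index, and $d(U) \le d(S)|S:U|$ for $U$ open. So by (ii), a subclass of $\EmbLF(S)$ is bounded if and only if some open normal subgroup of $S$ lies in $\rO_p(G)$ for all its members $G$.

\begin{lem}\label{aut}
Let $P$ be a finitely generated pro-$p$ group. The finite $p'$-subgroups of $\Aut(P)$ are faithful on $P/\Phi(P)$, and they form finitely many conjugacy classes.
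\end{lem}

\begin{proof}
The kernel of $\Aut(P) \to \GL(P/\Phi(P))$ is a pro-$p$ group. By the Schur--Zassenhaus theorem, two $p'$-subgroups with the same image are conjugate.
\end{proof}

The letter $k$ denotes a finite field of characteristic $p$, chosen to contain the roots of unity needed at each point. Modules over $k$ are discrete, and $\rH^1(P)=\Hom(P,k)$. If an abelian $p'$-group acts on $M$, then $M_\lambda$ is the eigenspace of the character $\lambda$, and $\lambda$ is a \emph{weight} if $M_\lambda \ne 0$. For an open subgroup $K$ of a pro-$p$ group $\Sigma$, let $\Tr_K^\Sigma \colon M^K \to M^\Sigma$ be the relative trace. Since $k[\Sigma/K]$ has only trivial composition factors,
\begin{equation}\label{fix}
\dim M^K \le |\Sigma:K| \dim M^\Sigma.
\end{equation}
In particular, non-zero modules have non-zero fixed vectors. Hence each factor of a non-zero tensor product of $k\Sigma$-modules embeds in the product.

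\section{Wreath quotients and traces}\label{sec:tr}

In this section and the next, $w$ is a positive integer with $w(S) \le w$. Let $S_w$ be the intersection of the subgroups of $S$ of index at most $w$; it is open and normal.

\begin{defn}
A module $M$ for a pro-$p$ group $\Sigma$ is \emph{$w$-shallow} if $\Tr_K^\Sigma(M^K)=0$ for every open subgroup $K$ of index greater than $w$.
\end{defn}

The socle of $k[\Sigma/K]$ is spanned by the sum of the cosets, so $\Tr_K^\Sigma(M^K) \ne 0$ if and only if $k[\Sigma/K]$ embeds in $M$. Submodules of $w$-shallow modules are $w$-shallow.

\begin{lem}\label{orbit}
Suppose a $w$-shallow $\Sigma$-module is a direct sum of non-zero subspaces $M_i$ that are permuted by $\Sigma$. Then the stabiliser $\Sigma_i$ of $M_i$ has index at most $w$, and $M_i$ is a $w$-shallow $\Sigma_i$-module.
\end{lem}

\begin{proof}
The map $\Tr_{\Sigma_i}^\Sigma$ is injective on the non-zero space $M_i^{\Sigma_i}$, and traces are transitive.
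\end{proof}

\begin{lem}\label{split}
Let $G=SZ$ be a profinite group, where $Z$ is a finite $p'$-subgroup. Let $P \le S$ be an open subgroup such that $P$ and $PZ$ are normal in $G$, and put $R=[P,Z]$. Then:
\begin{enumerate}[(i)]
\item $RZ=\rO^p(PZ)$, $R = P \cap RZ$ and $\rH^1(R)^Z=0$;
\item $\rH^1(R)^U$ is finite-dimensional for every open $U \le S$;
\item $\rH^1(R)$ and $[\rH^1(P),Z]$ are $w$-shallow $S$-modules;
\item if $Z$ is abelian, then $[PZ/P,S_w]$ acts trivially on $P/\Phi(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $RZ$ is the normal closure of $Z$ in $PZ$ and $R=[R,Z]$. In particular $R$ and $RZ$ are normal in $G$. For (ii) and the first half of (iii) we may factor out $\Phi(R)$. Then $\rC_R(Z)=1$, and the Frattini argument gives $G=R \rtimes \rN_G(Z)$. So $S$ splits over $R$, and $\rH^1(R)^U$ embeds in $\rH^1(RU)$, which proves (ii).

Suppose $\Tr_K^S(\rH^1(R)^K) \neq 0$. The same is then true with coefficients in $\bF_p$, so by duality there is a surjection of $S$-modules $R \to \bF_p[S/K]$. Because $S$ splits over $R$, this extends to a surjection $S \to C_p \wr_{S/K} T$, where $T$ is the group induced on $S/K$. Hence $|S:K| \le w$. The restriction map $\rH^1(P) \to \rH^1(R)$ has kernel $\rH^1(P)^Z$, which gives the rest of (iii).

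If $Z$ is abelian, (iii) and Lemma~\ref{orbit} show that $S_w$ fixes every weight of $PZ/P$ on $\rH^1(P)$. This is (iv).
\end{proof}

\begin{lem}\label{comp}
Let $G$ have $p$-Sylow subgroup $S$, let $P \le S$ be open and normal in $G$, and let $L$ be a component of $G/P$ of order divisible by $p$. Then $|S:\rN_S(L)| \le w$.
\end{lem}

\begin{proof}
We may take $P=1$. Put $K=\rN_S(L)$. Apply Lemma~\ref{known}(iii) to the group of automorphisms of $L$ induced by $KL$. We obtain a homomorphism $\phi\colon K \to \bF_p$ that vanishes on $\rC_K(L)$, and an element $s \in S \cap L$ with $\phi(s) \ne 0$. Consider the monomial representation $S \to C_p \wr_{S/K} T$ induced from $\phi$. Distinct components commute, so $s$ maps to an element of the base group with exactly one non-zero coordinate. The representation is therefore surjective.
\end{proof}

\section{The $p$-separable case}\label{sec:sep}

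After Lemma~\ref{split}(iv), the main difficulty comes from $p'$-groups of class $2$.

\begin{defn}
Let $\Sigma$ be a pro-$p$ group and $M$ a $k\Sigma$-module. A \emph{Heisenberg group} on $M$ is a finite non-abelian $p'$-subgroup $H$ of $\GL(M)$, normalised by $\Sigma$, such that $H' \le \rZ(H)$ and $\rZ(H)$ consists of scalars. Put $\bar H=H/\rZ(H)$, and let $\nu(\Sigma,H)$ be the least length of a $\Sigma$-orbit on $\bar H \setminus\{1\}$.
\end{defn}

We recall the standard structure attached to $H$. Commutation is a non-degenerate pairing on $\bar H$. Representatives in $H$ of the elements of $\bar H$ are thus eigenvectors for conjugation by $H$ with distinct characters, and they form a basis of the algebra $A$ spanned by $H$. This algebra is semisimple with centre $k$, so $A=\End_k(V)$ with $\dim V \ge 2$. As $|k^\times|$ is prime to $p$, the action of $\Sigma$ on $A$ comes from a unique linear action on $V$. Call this $\Sigma$-module $V(H)$; it is an endo-permutation module in the sense of Dade \cite{Dad}. The actions of $\Sigma$ on $V(H)$, on $H$ and on $\bar H$ have the same kernel. If $N$ is any space with compatible unital actions of $A$ and $\Sigma$, then
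\begin{equation}\label{tens}
N \cong V(H) \otimes \Hom_A(V(H),N) \quad\text{as $\Sigma$-modules.}
\end{equation}

The first lemma uses tensor induction in the manner of Hall--Higman theory (compare \cite{Ber}).

\begin{lem}\label{square}
Let $b \ge 1$ and suppose $\nu(\Sigma,H) \ge 4pb^3$. Then $V(H)$ has a submodule $Y$ with $\dim Y \le \max(2^{pb},4b^3)$ and $\dim (Y \otimes Y)^\Sigma \ge b$.
\end{lem}

\begin{proof}
Consider direct decompositions $\bar H=\prod_{x \in X}\bar H_x$ into non-trivial, pairwise orthogonal subgroups that are permuted by $\Sigma$. Let $K_x$ be the stabiliser of $x$. The preimage $H_x$ of $\bar H_x$ is a Heisenberg group normalised by $K_x$, and $A$ is the tensor product of the algebras spanned by the $H_x$. By uniqueness of the linear action, $V(H)=\bigotimes_x V(H_x)$, with $\Sigma$ acting by tensor induction on the factors in each orbit.

Suppose some decomposition has $|X| \ge b$. We can coarsen it by merging blocks of size $p$ within a non-trivial orbit, or by merging two fixed points. So we may assume $b \le |X|<pb$. Choose $2$-dimensional $K_x$-submodules $Y_x \le V(H_x)$, compatibly with the action of $\Sigma$, and put $Y=\bigotimes_x Y_x$. If $y_1,y_2$ is a basis of $Y_x$ with $y_1$ fixed, then $K_x$ fixes both
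\[ e_x^0=y_1 \otimes y_1 \quad\text{and}\quad e_x^1=y_1 \otimes y_2-y_2 \otimes y_1.\]
Choose these vectors compatibly as well. For each $j$ with $0 \le j \le |X|$, the sum of the tensors $\bigotimes_x e_x^{i_x}$ with $\sum_x i_x=j$ is a fixed vector of $Y \otimes Y$, and these vectors are independent.

Otherwise, take a decomposition with $|X|<b$ as large as possible, and fix $x \in X$. Suppose the group induced by $K_x$ on $\bar H_x$ has a normal subgroup $B \cong C_p \times C_p$. Then $\bar H_x$ is the orthogonal direct product of $\rC_{\bar H_x}(B)$ and the groups $[\rC_{\bar H_x}(B_1),B]$, where $B_1$ runs over the subgroups of $B$ of order $p$. At least two factors are non-trivial, as $B$ is faithful, so the decomposition can be refined. This is a contradiction. By \cite{Gor} Theorem 5.4.10, the induced group therefore has a cyclic subgroup of index at most $2$.

Thus some $K \le K_x$ with $|\Sigma:K|<2b$ acts on $\bar H_x$, and so on $V(H_x)$, as a cyclic group. Its order exceeds $2pb^2$, by the bound on $\nu$. So $V(H_x)$, and hence $V(H)$, has a $K$-submodule $J$ that is a single Jordan block of size $2b^2$. We have $\dim(J \otimes J)^K=2b^2$. By (\ref{fix}), the $\Sigma$-submodule $Y$ generated by $J$ has the required properties.
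\end{proof}

The second lemma constructs an analogue of the Brauer homomorphism. Its proof borrows Green's argument for the conjugacy of vertices \cite{Gre}.

\begin{lem}\label{key}
Let $H$ be a Heisenberg group on a finite-dimensional $w$-shallow $k\Sigma$-module $M$, and write $M=V \otimes W$ as in (\ref{tens}), with $V=V(H)$. Let $U$ be an open normal subgroup of $\Sigma$ that lies in $\Phi(\Sigma_1)$ whenever $|\Sigma:\Sigma_1| \le w$. Suppose that
\[ \nu(\Sigma,H)>w(\dim M^U)^2.\]
Then there are a non-zero submodule $W_0$ of $W$ and a $\Sigma$-equivariant unital algebra homomorphism $\End_{kU}(M) \to \End_k(W_0)$.
\end{lem}

\begin{proof}
Replace $\Sigma$ by its finite image in $\GL(M)$. Let $C=\End_k(W)$, the centraliser of $A$ in $E=\End_k(M)$. Then $E=\bigoplus_{m \in \bar H} h_mC$, where $h_m \in H$ represents $m$, and $\Sigma$ permutes the summands. Write $x_m$ for the components of $x \in E$. For $Q \le U$, let $I_Q=\Tr_Q^U(C^Q)$, an ideal of $C^U$. Let $U_m$ be the stabiliser of $m$ in $U$. For $x,y \in E^U$, grouping terms into $U$-orbits gives
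\begin{equation}\label{mult}
(xy)_1-x_1y_1=\sum_{m \ne 1}x_my_{m^{-1}} \in \sum_{m \ne 1}I_{U_m}.
\end{equation}
Let $W_0$ be the socle of $W^U$ as a $C^U$-module. It is a non-zero $\Sigma$-submodule of $W$. We show that $I_{U_m}W_0=0$ for all $m \neq 1$. By (\ref{mult}), the map $x \mapsto x_1|_{W_0}$ is then the required homomorphism.

Suppose instead that $I_{U_m}N \ne 0$ for some $m \ne 1$ and some homogeneous component $N$ of $W_0$. Since $W$ embeds in $M$, Lemma~\ref{orbit} shows that the stabiliser $\Sigma_1$ of $N$ has index at most $w$. The algebra $C^U$ acts on $N$ through a simple quotient, so each $I_QN$ is $0$ or $N$. Choose $Q \le U_m$ minimal with $I_QN=N$. For $s \in \Sigma_1$ we have $I_QI_{Q^s}N=N$, while the Mackey formula gives
\[ I_QI_{Q^s} \subseteq \sum_{u \in U}I_{Q \cap Q^{su}}.\]
By minimality, $Q=Q^{su}$ for some $u \in U$. Thus $\Sigma_1=\rN_{\Sigma_1}(Q)U$. As $U \le \Phi(\Sigma_1)$, it follows that $Q$ is normal in $\Sigma_1$.

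Hence $Q$ fixes every point of the $\Sigma_1$-orbit of $m$. The span of $\rC_H(Q)$ is therefore a semisimple subalgebra of $A$ of dimension greater than $(\dim M^U)^2$. It is faithful on $V^Q$, because the image in $V$ of each of its non-zero central idempotents is a non-zero $Q$-submodule. So $\dim V^Q>\dim M^U$.

On the other hand, $0 \neq I_QW^U \subseteq \Tr_Q^U(W^Q)$, so $k[U/Q]$ embeds in $W$ as a $U$-module. This gives $\dim M^U \ge \dim(V \otimes k[U/Q])^U=\dim V^Q$, a contradiction.
\end{proof}

\begin{prop}\label{coprime}
There is an open normal subgroup of $S$ that, for every $G \in \EmbLF(S)$, centralises every $S$-invariant $p'$-subgroup of $G/\rO_p(G)$.
\end{prop}

\begin{proof}
Suppose not. Let $S_w \ge U_1 \ge U_2 \ge \dots$ be open normal subgroups of $S$ with trivial intersection. For each $n$, choose $G_n \in \EmbLF(S)$, with $P_n=\rO_p(G_n)$, and a $p'$-subgroup $H_n$ of $G_n$ such that $H_nP_n/P_n$ is $S$-invariant and is not centralised by $U_n$. Take $H_n$ minimal, and let $S$ act on it through the isomorphism $H_n \cong H_nP_n/P_n$. We derive a contradiction in three steps.

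\emph{(i) The structure of $SH_n$.}

We begin with the reduction of Hall and Higman \cite{HH}. As $H_n$ is generated by $S$-invariant Sylow subgroups, it is an $\ell_n$-group for some prime $\ell_n$. Minimality gives $H_n=[H_n,U_n]$, so $U_n$ has no non-trivial fixed point on $H_n/H_n'$. Also $\Phi(H_n)$ is centralised by $U_n$, and hence by $[H_n,U_n]=H_n$. It follows that $Z_n:=H_n'=\Phi(H_n)$ is central, and that $H_n$ has exponent dividing $\ell_n^2$. By Lemmas~\ref{known}(ii) and~\ref{split}(iv), $H_n$ is non-abelian and $S_w$ centralises $Z_n$.

Let $R_n=[P_n,Z_n] \ne 1$. By Lemma~\ref{split}(i), both $R_n$ and $R_nZ_n$ are normal in $SH_n$. The image of $H_n$ in $SH_n/R_nZ_n$ is abelian. Applying Lemma~\ref{split}(iv) to this quotient, and using $H_n=[H_n,S_w]$, we see that $H_n$ centralises $P_n/R_n$. Therefore
\[ SH_n/R_n=H_n \rtimes S/R_n.\]

\emph{(ii) Infinitely many $H_n$ act as Heisenberg groups on one module.}

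The kernel $P_0$ of the action of $S$ on $Z_n$ contains $S_wP_n$. Passing to a subsequence, we may assume that it is independent of $n$. The group $Z_n$ normalises $P_0$ and acts faithfully on it, and $[P_0,Z_n]=[P_0,Z_n,Z_n]=R_n$. Each open subgroup of $P_0$ contains $U_n$ for large $n$. Hence the least length of a $P_0$-orbit on the non-identity elements of $H_n/Z_n$ tends to infinity. By coprime action, the same lower bound holds for every $P_0$-invariant section of $H_n/Z_n$, and for the dual of such a section.

By Lemma~\ref{aut}, after passing to a further subsequence we may identify all the groups $P_0 \rtimes Z_n$ with one group $P_0 \rtimes Z$, respecting both factors. In particular $\ell_n=\ell$ is constant, and we fix $k$ containing the $\ell^2$-th roots of unity. The identifications need not extend to $S$, so from now on we write $S_n$ for the copy of $S$ in $G_n$.

Put $R=[P_0,Z]$, choose a weight $\lambda$ of $Z$ on $\rH^1(R)$, and let $D=\rH^1(R)_\lambda$. Let $\Sigma_n$ be the stabiliser of $\lambda$ in $S_n$; it contains $P_0$ as a normal subgroup. By Lemmas~\ref{orbit} and~\ref{split}, $\lambda$ is non-trivial, $D$ is a $w$-shallow $\Sigma_n$-module, and $D^U$ is finite-dimensional for all open $U \le P_0$.

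The image $H_n^*$ of $H_n$ in $\GL(D)$ is normalised by $\Sigma_n$, and its derived group is the non-trivial scalar group $\lambda(Z)$. Suppose $\rZ(H_n^*)$ has two distinct weights on $D$. Their ratio is a non-trivial character of an invariant section of $H_n/Z$, and by Lemma~\ref{orbit} its $P_0$-orbit has length at most $w^2$. This is impossible for large $n$. So we may assume that each $H_n^*$ is a Heisenberg group on $D$, and we have $\nu(P_0,H_n^*) \to \infty$. Put $V_n=V(H_n^*)$.

\emph{(iii) The contradiction.}

Apply Lemma~\ref{square} to $P_0$, with $b>\dim D^{P_0}$. There are only finitely many $kP_0$-modules of each dimension. So we may assume that a single module $Y$, with $\dim(Y \otimes Y)^{P_0} \ge b$, embeds in every $V_n$.

Fix one index $i$. Choose an open characteristic subgroup $U$ of $P_0$ that centralises $H_i^*$ and lies in $\Phi(K)$ whenever $|P_0:K| \le w$. Then $U$ is normal in every $\Sigma_n$, and lies in the Frattini subgroup of each subgroup of $\Sigma_n$ of index at most $w$. Next choose $n$ with $\nu(P_0,H_n^*)>w(\dim D^U)^2$. Finally, choose an open characteristic subgroup $O$ of $P_0$ that centralises $H_i^*$ and $H_n^*$, and put $M=D^O$. The spans of $H_i^*$ and $H_n^*$ are simple algebras, so they are faithful on $M$.

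Lemma~\ref{key} applies to $\Sigma_n$, $H_n^*$ and $M=V_n \otimes W$. The span of $H_i^*$ is a $P_0$-invariant unital subalgebra of $\End_{kU}(M)$, so it acts on $W_0$ compatibly with $P_0$. By (\ref{tens}), $V_i$ embeds in $W_0$. We thus have embeddings of $P_0$-modules
\[ Y \otimes Y \hookrightarrow V_n \otimes V_i \hookrightarrow V_n \otimes W \hookrightarrow D,\]
contrary to the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $G \in \EmbS(S)$ and $P=\rO_p(G)$. The generalised Fitting subgroup $\rF^*(G/P)$ is a $p'$-group that contains its centraliser. So the subgroup given by Proposition~\ref{coprime} lies in $P$.
\end{proof}

\section{Profinite groups with a quotient $\PSL_2(q)$}\label{sec:psl}

No assumption on $w(S)$ is needed in this section. Write $\Lambda(K)=\Hom(K,\bZ_p)$.

\begin{lem}\label{lift}
Given $S$ and $m$, there is an integer $t$ with the following property. Let $K$ be a profinite group whose $p$-Sylow subgroup is isomorphic to a subgroup of $S$ of index at most $m$. Then $\Lambda(K)$ has rank at most $t$, and every surjection $K \to \bZ/p^a\bZ$ with $a>t$ agrees modulo $p^{a-t}$ with a surjection $K \to \bZ_p$.
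\end{lem}

\begin{proof}
Transfer embeds the largest abelian pro-$p$ quotient of $K$ in the abelianisation of a Sylow subgroup, for which there are finitely many possibilities. Choose $t$ so that each of these has rank at most $t$ and torsion of exponent at most $p^t$. Modulo $p^{a-t}$, the given surjection kills the torsion, and so it lifts to $\bZ_p$.
\end{proof}

\begin{prop}\label{psl}
There is a bound, depending only on $S$, on $|q+1|_p$ for the primes $q \ge 5$ such that $\PSL_2(q)$ is a quotient of a profinite group with $p$-Sylow subgroup $S$.
\end{prop}

\begin{proof}
Let $G$ be such a group, with $G/N=L=\PSL_2(q)$. Let $T=\langle x\rangle \le L$ have order $(q+1)/2$, let $K$ be its preimage in $G$, and put $|T|_p=p^a$. Take $t$ from Lemma~\ref{lift} with $m=2$, and suppose for a contradiction that $a \ge 3t+3$. Recall that $T=\rC_L(x)$, that distinct conjugates of $T$ meet trivially, and that $\rN_L(T)=T\langle j\rangle$ is dihedral. We have $|L:T|_p \le 2$.

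By restriction, regard $\Lambda(K)$ as a subgroup of the $\bZ_pL$-lattice $\Lambda(N)$. Put $\sigma=\sum_{u \in T}u$. Corestriction shows that
\[ \sigma\Lambda(N) \subseteq \Lambda(K) \subseteq \Lambda(N)^T.\]
Apply Lemma~\ref{lift} to a surjection $K \to T \to \bZ/p^a\bZ$, and then apply $1-j$ to the resulting homomorphism. As $j$ inverts $T$, we obtain $\phi \in \Lambda(K)$ with
\[ j\phi=-\phi, \qquad \phi \in p^{a-t}\Lambda(N), \qquad \phi \notin p^2\Lambda(K).\]

Let $\kappa \in \bZ_pL$ be the class sum of $x$. The group $T$ acts freely on the conjugates $y \ne x^{\pm1}$ of $x$, and the orbit of $y$ contributes $\sigma y\xi$ to $\kappa\xi$, for $\xi \in \Lambda(K)$. Hence $\kappa$ preserves $\Lambda(K)$, and
\begin{equation}\label{cong}
\kappa\phi \equiv 2\phi \pmod{p^{a-t}\Lambda(K)}.
\end{equation}
Let $\St$ be the Steinberg module, the space of functions $\bP^1(\bF_q) \to \bQ_p$ with sum zero. By the character table of $L$, on an absolutely irreducible module other than $1$ and $\St$, the element $\kappa$ acts as a scalar $\omega$ equal to $0$ or to $-q(\zeta+\zeta^{-1})$, for a root of unity $\zeta \ne 1$. In the second case,
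\[ 2-\omega=(1-\zeta)(1-\zeta^{-1})+(q+1)(\zeta+\zeta^{-1}).\]
So in both cases $2-\omega$ has $p$-adic valuation at most $2$.

Take the sum of the isotypic components of $\Lambda(N) \otimes \bQ_p$ other than those of $1$ and $\St$. Let $g$ be the characteristic polynomial of $\kappa$ on the $T$-fixed vectors of this sum. It has coefficients in $\bZ_p$ and degree at most $t$, so $g(2)$ has valuation at most $2t$. By (\ref{cong}), the element $\psi=g(\kappa)\phi$ of $\Lambda(K)$ satisfies
\begin{equation}\label{psi}
\psi \in p^{a-t}\Lambda(N), \qquad \psi \notin p^{2t+2}\Lambda(K).
\end{equation}
It lies in the sum of the isotypic components of $1$ and $\St$, and in fact in that of $\St$, since $j\psi=-\psi$.

The group $T$ has two orbits on $\bP^1(\bF_q)$, both regular. So $\St^T$ is spanned by the function $h$ that is $1$ on one orbit and $-1$ on the other, and there is an $L$-homomorphism $\St \to \Lambda(N) \otimes \bQ_p$ with $h \mapsto \psi$. We claim that $2h \in \sigma\bZ_pLh$. Given this, $2\psi \in \sigma\bZ_pL\psi \subseteq p^{a-t}\Lambda(K)$, which contradicts (\ref{psi}).

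To prove the claim, note that the cyclic subgroup of $\PGL_2(q)$ of order $q+1$ containing $T$ supplements $L$ and sends $h$ to $\pm h$. So $\bZ_pLh$ is invariant under $\PGL_2(q)$. Let $\Delta$ consist of the $\bZ_p$-valued functions in $\St$ that vanish at $\infty$. The stabiliser of $\infty$ in $\PGL_2(q)$ is irreducible on $\Delta/p\Delta$: after extending scalars, this space is the sum of the non-trivial characters of the translation group, and these are permuted transitively. For a non-trivial translation $u$, the function $(uh-h)/2 \in \Delta$ is non-zero with values in $\{0,\pm1\}$. By Nakayama's lemma, $2\Delta \subseteq \bZ_pLh$. Finally, if $y,z \in \bF_q$ satisfy $h(y)=1$ and $h(z)=-1$, then the difference $\delta_y-\delta_z$ of their indicator functions lies in $\Delta$, and $\sigma(\delta_y-\delta_z)=h$.
\end{proof}

\section{The layer-free case}\label{sec:lie}

For the automorphisms, Schur multipliers and root subgroups of groups of Lie type, see \cite{GLS}, Chapters 2 and 6. We also need the following results.

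\begin{thm}\label{cited}
\begin{enumerate}[(i)]
\item (Landazuri--Seitz \cite{LS}) There is a constant $c_0>0$ such that, for a simple group of Lie type over $\bF_q$ of untwisted rank $l$, every non-trivial irreducible projective representation in characteristic prime to $q$ has degree at least $c_0q^{l/2}$.
\item (Brou\'e--Malle \cite{BM}) Let $\bfG$ be a connected reductive group over $\bF_q$ with Frobenius map $F$, and suppose the cyclotomic polynomial $\Phi_e$ has multiplicity $n_e$ in its order polynomial. Then $\bfG$ has $F$-stable tori with order polynomial $\Phi_e^{n_e}$, the Sylow $\Phi_e$-tori. Every $F$-stable torus whose order polynomial is a power of $\Phi_e$ lies in one of them.
\item (Siegel \cite{Sie}) If $g \in \bZ[x]$ has at least two distinct roots, then the largest prime factor of $g(n)$ tends to infinity with $n$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(ii) and (iii)]
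Put $w=w(S)$, and suppose that $\EmbLF(S)$ is unbounded. We must show that $p=2$ and that the three conditions in (iii) hold.

We first make a reduction like that of \cite{Rei} Theorem 5.2. Consider the groups $G \in \EmbLF(S)$ of the form $G=SE$, where $P=\rO_p(G) \le E$ and $E/P$ is the product of one $S$-orbit $X$ of components of $G/P$ of order divisible by $p$. Suppose these form a bounded class. Then by Lemma~\ref{known}(ii) and Proposition~\ref{coprime}, one open normal subgroup of $S$ centralises $\rF^*(G/\rO_p(G))$ for every $G \in \EmbLF(S)$. It therefore lies in every $\rO_p(G)$, a contradiction.

So there is a sequence of such groups $G=SE$ with $|S:P| \to \infty$. Below, bounds and limits refer to this sequence, and we pass to subsequences freely. Let $L \in X$ and $L_0=L/\rZ(L)$. By Lemma~\ref{comp}, $|X| \le w$. As $S/P$ is faithful on $E/P$,
\begin{equation}\label{size}
|S:P| \le w!\,|\Aut(L_0)|_p^{\,w}.
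\end{equation}
In particular $|L_0| \to \infty$. Let $A$ be the almost simple group induced on $L_0$ by $\rN_G(L)$. Its $p$-Sylow subgroup is an image of $\rN_S(L)$, and so has boundedly many generators. Hence if $|A:L_0|_p$ is bounded, Lemma~\ref{known}(iv) bounds the alternating degree or Lie rank of $L_0$. We now establish a series of claims.

\emph{(a) We may assume that $L_0$ is of Lie type over $\bF_q$, where $q=r^f$ and $r \ne p$ is prime.}

The preceding remark excludes the alternating groups. Suppose $L_0$ is of Lie type in characteristic $p$. The group $S\rN_E(S \cap E)$ lies in $\EmbS(S)$, so by Theorem~\ref{main}(i) a Cartan subgroup of $L_0$ has bounded order. This bounds $q$, then $|\Out(L_0)|_p$, and then the rank, which is impossible.

\emph{(b) The integer $f$ and the untwisted rank $l$ are bounded.}

The group $L_0$ is a section of $\GL_m(q)$ for some $m \le 31l$, and $|\Out(L_0)| \le 6(l+1)f$. With $s=r^{2(p-1)}$, we have $|q^i-1|_p \le |s^{fi}-1|_p=|s-1|_p|fi|_p$. So $|\GL_m(q)|_p \le (r^{2p}fp)^m$, and (\ref{size}) gives $d(P) \le (rf)^{cl}$ for a constant $c$. The perfect group $L$ has a non-trivial composition factor on $P/\Phi(P)$. By Theorem~\ref{cited}(i),
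\[ c_0r^{fl/2} \le (rf)^{cl}.\]
Taking $l$-th roots and then logarithms to base $r$, we see that $f$ is bounded.

Consequently the group $A_0$ of inner-diagonal automorphisms in $A$ has bounded index, and its $p$-Sylow subgroup has boundedly many generators. If $|A_0:L_0|_p \le 4$, then $l$ is bounded as noted above. Otherwise $L_0=\PSL_n^\epsilon(q)$ is linear ($\epsilon=1$) or unitary ($\epsilon=-1$), with $|q-\epsilon|_p>4$. In that case $|\GL^\epsilon_n(q)|_p=|q-\epsilon|_p^n\,|n!|_p$. So the monomial subgroup of $A_0$ has index prime to $p$, and it maps onto $\Sym(n)$. A $p$-Sylow subgroup of $\Sym(n)$ needs at least $\lfloor\log_p n\rfloor$ generators, so $n$ is bounded.

We may now assume that $f$ and the Lie type are constant. Then $r \to \infty$, which excludes the Suzuki and Ree groups, and $|\Out(L_0)|$ is bounded. The universal central extension of $L$ is $\bfG^F$, where $\bfG$ is a simply connected simple algebraic group over $\bF_q$. By (\ref{size}), we may assume $|\Phi_e(q)|_p \to \infty$ for some fixed $e$ with $n_e>0$. Distinct cyclotomic polynomials are coprime, so the other factors of $|\bfG^F|$ have bounded $p$-part. Note also that the preimage $G^\circ$ of $L\rC_{G/P}(L)$ has bounded index in $G$ and maps onto $L_0$.

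\emph{(c) We have $f=1$ and $e \le 2$.}

Let $J \le L$ be the image of the group of $F$-fixed points of a Sylow $\Phi_e$-torus, and let $C$ be a $p$-Sylow subgroup of $\rC_{G/P}(L)$. The preimage $U$ of $\rO_p(J)C$ in $G$ is a pro-$p$ group with $|G:U|_p$ bounded. So $d(U)$ is bounded. A $p'$-subgroup of $G$ lifting $\rO_{p'}(J)$ normalises $U$, and it acts faithfully because $P \le U$. By Lemma~\ref{aut}, its order is bounded. Thus the prime factors of $\Phi_e(r^f)$ are bounded while $r \to \infty$. By Theorem~\ref{cited}(iii), the separable polynomial $\Phi_e(x^f)$ is linear.

\emph{(d) We have $e=1$.}

Suppose $e=2$. Let $\bfT$ be an $F$-stable maximal torus obtained from a maximally split one by twisting with the longest element of the Weyl group. Then $F$ interchanges the positive and negative roots of $\bfT$. It therefore acts as $-q$ on the sum of the positive coroots. The image of this cocharacter is a $\Phi_2$-torus with centraliser $\bfT$, so $\bfT$ contains a Sylow $\Phi_2$-torus by Theorem~\ref{cited}(ii). Hence $|\bfG^F:\bfT^F|_p$ is bounded.

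Moreover, $F$ interchanges the highest root and its negative. The corresponding root subgroups generate an $F$-stable subgroup $\bfH$, normalised by $\bfT$, with $\bfH^F \cong \SL_2(q)$. The elements of $\bfH^F\bfT^F$ that induce inner automorphisms on $\bfH^F$ form a subgroup of index at most $2$. It maps onto $\PSL_2(q)$, with $\rZ(\bfG^F)$ in the kernel. Pulling back its image in $L_0$ to $G^\circ$, we obtain $K \le G$ with $|G:K|_p$ bounded and with $\PSL_2(q)$ as a quotient. There are only finitely many possibilities for a $p$-Sylow subgroup of $K$, so Proposition~\ref{psl} bounds $|q+1|_p$. This is a contradiction.

Thus $q$ is prime and $|q-1|_p \to \infty$. Let $\bfE$ be the product of $|X|$ copies of $\bfG$, so that $\bfE^F$ is the universal central extension of $E/P$. As $q$ is a large prime, every automorphism of $\bfE^F$ is induced by a unique $\bF_q$-automorphism of $\bfE$. So $S$ acts on $\bfE$.

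Let $W$ be the relative Weyl group of $\bfG$. By the Bruhat decomposition, the index of a Borel subgroup in $\bfG^F$ is a sum of $|W|$ powers of $q$. It is thus congruent to $|W|$ modulo $q-1$. The number of maximal $\bF_q$-split tori of $\bfG$ is this index, multiplied by a power of $q$ and divided by $|W|$. It is therefore prime to $p$ once $|q-1|_p>|W|_p$. Hence $S$ normalises a maximal split torus $\bfT_0$ of $\bfE$. Let $Y$ be its group of cocharacters, so that $\bfT_0^F=Y \otimes \bF_q^\times$. Put $\mu=\rO_{p'}(\bF_q^\times)$, and let $Z$ be the image of $Y \otimes \mu$ in $E/P$.

\emph{(e) We have $Z=1$ far enough along the sequence.}

Otherwise $Z$ has a non-trivial weight $\lambda$ on $D=\rH^1(P)$. Let $\Sigma$ be the stabiliser of $\lambda$ in $S$. By Lemmas~\ref{orbit} and~\ref{split}(iii), $D_\lambda$ is a $w$-shallow $\Sigma$-module. The image of $Y \otimes \rO_p(\bF_q^\times)$ in $G/P$ is a $p$-group that is normalised by $S$ and centralises $Z$. So it lies in $\Sigma/P$.

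Choose $\gamma \in Y$ and $z \in \mu$ with $\lambda(\gamma(z)) \ne 1$. Replacing $\gamma$ by the sum of its $\Sigma$-orbit raises $\lambda(\gamma(z))$ to a power of $p$, so we may assume that $\Sigma$ fixes $\gamma$. For $i \ge 1$, let $Q_i \le \bfE^F$ be generated by the root subgroups for the relative roots $\alpha$ with $\langle\alpha,\gamma\rangle \ge i$. These are normal subgroups of the $q$-group $Q_1$, invariant under $Z$ and $\Sigma$.

The groups $Q_1$ for $\gamma$ and for $-\gamma$ are unipotent radicals of opposite parabolic subgroups. So they generate the product of those factors of $\bfE^F$ in which $\gamma$ has non-trivial projection. This product contains $\gamma(z)$. After changing the sign of $\gamma$ if necessary, $Q_1$ therefore does not fix $D_\lambda$ pointwise. Take $i$ maximal such that $Q_i$ does not fix $D_\lambda$ pointwise, and put $M=[D^{Q_{i+1}},Q_i]$. Since $D_\lambda \subseteq D^{Q_{i+1}}=D^{Q_i} \oplus M$, we have $M_\lambda \ne 0$.

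The space $M$ is the direct sum of the eigenspaces of the non-trivial characters of the abelian group $Q_i/Q_{i+1}$. This group is a direct sum of $\bF_q$-spaces, on each of which $\bfT_0^F$ acts by scalars through a relative root $\alpha$. As $\langle\alpha,\alpha^\vee\rangle=2$, each non-trivial character has at least $|q-1|_p/2$ conjugates under $Y \otimes \rO_p(\bF_q^\times)$, and hence under $\Sigma$. So $M^\Sigma$ is spanned by traces from subgroups of index at least $|q-1|_p/2$. The same is true of $M_\lambda^\Sigma \neq 0$, because $M_\lambda$ is a direct summand of the $\Sigma$-module $M$. When $|q-1|_p>2w$, this contradicts the fact that $D_\lambda$ is $w$-shallow.

\emph{(f) We have $p=2$, and the primes $q$ are Fermat primes.}

By (e), $Y \otimes \mu$ is central in $\bfE^F$. So $z^{\langle\beta,\alpha^\vee\rangle}=1$ for all $z \in \mu$ and all relative roots $\alpha,\beta$. Suppose $p$ is odd. Then $-1 \in \mu$, so all Cartan integers are even and $\bfG=\SL_2$. The number $(q+1)^{|X|}$ of $q$-Sylow subgroups of $E/P$ is then prime to $p$, so $S$ normalises one of them. This gives groups in $\EmbS(S)$ in which $S$ has index at least $q$, contrary to Theorem~\ref{main}(i). So $p=2$. Now $|\mu|$ is odd, and taking $\beta=\alpha$ gives $\mu=1$. Thus $q-1$ is a power of $2$. As $q \to \infty$, there are infinitely many Fermat primes.

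\emph{(g) We have $w>1$, and $S/S'$ is infinite.}

We pass to fundamental subgroups, an idea due to Aschbacher \cite{Asc}. The image of $S$ in $\GL(Y)$ is a $2$-group containing a $2$-Sylow subgroup of the relative Weyl group of $\bfE$. Consider the relative roots of greatest length whose reflections lie in this image. They form a non-empty $S$-invariant set. Any two of them are proportional or orthogonal, since otherwise the product of their reflections would have order $3$. So the associated subgroups $\SL_2(q)$ commute with one another and are permuted by $S$. Keeping $P$, replace $E/P$ by the image of their product, $L$ by the image of one of them, and $G$ by $SE$.

Put $G_1=\rN_G(L)$ and $S_1=\rN_S(L)$. By Lemma~\ref{comp}, $|G:G_1|=|S:S_1| \le w$. Let $N$ be the kernel of the action of $G_1$ on $L$, so that $G_1/N$ is $\PSL_2(q)$ or $\PGL_2(q)$. The image of $S_1$ is a large dihedral group, so $S_1$ maps onto $C_2 \wr C_2$. If $w=1$ then $S_1=S$, which is absurd. So $w>1$.

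Let $B$ be the stabiliser in $G_1$ of a point of $\bP^1(\bF_q)$. Then $|G:B|_2 \le 2w$, and $B/N$ has a cyclic quotient of order $(q-1)/2$. For large $q$, Lemma~\ref{lift} gives a surjection $\phi\colon B \to \bZ_2$ with $\phi(N) \subseteq 4\bZ_2$. Let $V=\Hom(P,\bQ_2)$. For $P \le K \le G$, restriction identifies $\Hom(K,\bQ_2)$ with $V^K$. So $\phi \in V^B$. Also $\phi \notin V^{G_1}$, because the abelianisation of $G_1/N$ has order at most $2$.

The $G_1$-module generated by $\phi$ is a quotient of the permutation module $1 \oplus \St$ on $\bP^1(\bF_q)$, and so it contains a copy of $\St$. As $q+1$ is not a power of $2$, the group $S_1$ is intransitive on $\bP^1(\bF_q)$. It therefore fixes a non-zero vector $v$ in this copy. Now $L$ is irreducible on $\St$, while its other conjugates act trivially. So the $|S:S_1|$ translates of $\St$ in $V$ are pairwise non-isomorphic simple $E$-modules, and their sum is direct. Hence $\Tr_{S_1}^S(v)$ is a non-zero element of $V^S=\Hom(S,\bQ_2)$, and $S/S'$ is infinite.

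Claims (f) and (g) complete the proof.
\end{proof}

\section{Conditions on the quotients of $S$}\label{sec:app}

Let $T$ be a transitive $p$-group on a finite set $X$ with $|X|>1$. Then $T$ preserves a system $X'$ of blocks of size $p$. If $T'$ denotes the group induced on $X'$, summing over blocks gives a surjection
\begin{equation}\label{block}
C_p \wr_X T \to C_p \wr_{X'} T'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{wreg}]
By repeated use of (\ref{block}), $S$ is weakly regular if and only if $w(S)=1$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frat}]
A normal subgroup of infinite index lies in infinitely many open normal subgroups, and hence in $\Phi(S)$. In particular $\Emb(S)=\EmbLF(S)$, by Lemma~\ref{known}(i). If $S$ maps onto $C_p \wr_X T$, the preimage of the base group is an open normal subgroup of index at least $|X|$. It has a proper supplement, so it does not lie in $\Phi(S)$. Thus $w(S)$ is finite. If $S/S'$ is finite, Theorem~\ref{main} gives the result. If not, $S$ maps onto $\bZ_p$ with kernel in $\Phi(S)$. Then $S$ is procyclic, and Theorem~\ref{wreg} applies.
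\end{proof}

The construction in the last proof is a variant of \cite{Rei} Example 6.3.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Since $w(S/N) \le w(S)$, Theorem~\ref{main} shows that (i) implies (ii). Clearly (ii) implies (iii).

Suppose $w(S)$ is infinite. For each $n$, the set of surjections from $S$ onto groups $C_p \wr_X T$ with $X=\{1,\dots,p^n\}$ is finite, and it is non-empty by (\ref{block}). By K\H{o}nig's lemma, there are surjections $S \to C_p \wr_{X_n} T_n$ with $|X_n|=p^n$ that are compatible with maps of the form (\ref{block}). So $S$ has the quotient
\[ \bar S=\bF_p[[X]] \rtimes T, \qquad\text{where } X=\varprojlim X_n \text{ and } T=\varprojlim T_n.\]
The fibres of $X \to X_n$ decompose $\bF_p[[X]]$ into $p^n$ non-zero direct summands, which are permuted by $T$. The group $\{\pm1\}^{X_n}$ acts on these summands by signs. The action is faithful, as $p$ is odd, and it is normalised by $T$. Hence
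\[ \bF_p[[X]] \rtimes \bigl(\{\pm1\}^{X_n} \rtimes T\bigr)\]
is a prosoluble group with trivial $p'$-core, in which $\bar S$ is a $p$-Sylow subgroup of index $2^{p^n}$. So $\EmbS(\bar S)$ is unbounded, and (iii) fails.
\end{proof}

\end{document}
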